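\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Signal Detection in Critical Lattice Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We test for a nonnegative external field, given one sample of the critical nearest neighbor Ising model on $n$ sites of $\Z^d$, $d\ge2$. For a field on an unknown cube of volume $s$, we characterize the exact detection threshold in every dimension, answering a question of Bhattacharya, Mukherjee and Ray. In the plane it is $(16\log(n/s)/(B_*s))^{15/16}$, where $B_*$ is the amplitude of the critical isotherm. For a field on an arbitrary set, we prove that criticality lowers the threshold by a power of $n$ in every dimension, as suggested by Mukherjee and Ray. In infinite volume with $d\ge4$, the smallest detectable total field is $n^{1/2-1/d+o(1)}$. In the plane it is of order $n^{1/16}$ for a typical support, but polynomially larger for the worst one. The lower bounds build on the second moment argument of Xu and Mukherjee for degree corrected random graph models.
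\end{abstract}
\maketitle

\section{Introduction}

The detection of a weak signal spread over an unknown set of coordinates is well understood when the coordinates are independent (see \cite{ACD} for signals on lattices). The Ising model is the basic example for studying what dependence changes. Mukherjee, Mukherjee and Yuan \cite{MMY} found that in the Curie--Weiss model much weaker signals become detectable exactly at the critical temperature. The same effect is known for other mean field Ising models \cite{DMMY} and for the degree corrected two star random graph model \cite{XM}.

On the lattice $\Z^d$ the sharp results exclude the critical point. Mukherjee and Ray \cite{MR} showed that off criticality (in the plus phase, at low temperature) the threshold for arbitrary sparse signals has the same order as under independence. They asked whether criticality helps, and gave a heuristic argument for a constant field. For signals on cubes, the rate at high temperature is due to \cite{DMMY}. Bhattacharya, Mukherjee and Ray \cite{BMR} obtained sharp constants at noncritical temperatures, and posed the exact threshold at the critical temperature as an open problem \cite[Section 4]{BMR}. This paper addresses these two questions.

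\subsection{The critical Ising model with an external field}
Let $d\ge2$, $\Lambda=\{0,\dots,L-1\}^d$ and $n=L^d$, and let $\beta$ be the critical inverse temperature of $\Z^d$. For finite $R\subset\Z^d$, write $\langle\cdot\rangle_R$ for expectation under the law on $\{\pm1\}^R$ proportional to $\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y)$, where the sum is over edges in $R$. We allow two choices of a domain $D$ and a null law $\P_0$.
\begin{enumerate}
\item[(i)] In the \emph{free model}, $D=\Lambda$ and $\E_0=\langle\cdot\rangle_\Lambda$.
\item[(ii)] In the \emph{bulk model}, $D=\Z^d$ and $\E_0=\lim_{R\uparrow\Z^d}\langle\cdot\rangle_R$.
\end{enumerate}
Every statement applies to both unless we say otherwise. A \emph{field} is a finitely supported function $\mu:D\to[0,\infty)$. We put $\mu(R)=\sum_{x\in R}\mu_x$, $M_R=\sum_{x\in R}\sigma_x$, and
\[
F(\mu)=\log\E_0e^{\mu\cdot\sigma},\qquad
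\cL_\mu=e^{\mu\cdot\sigma-F(\mu)},\qquad d\P_\mu=\cL_\mu\,d\P_0 .
\]

\subsection{Hypothesis testing problem for $\mu$}
Given a class $\mathcal C$ of subsets of $\Lambda$ and $A>0$, we test $\mu=0$ against
\[
\mu\in\Xi(\mathcal C,A):=\{\mu:\ \supp\mu\in\mathcal C,\ \mu_x\ge A\text{ for }x\in\supp\mu\}.
\]
The risk of a test $\phi_n$ is $\P_0(\phi_n=1)+\sup_{\mu\in\Xi(\mathcal C,A)}\P_\mu(\phi_n=0)$. A sequence of tests is \emph{asymptotically powerful} if its risk tends to $0$, and \emph{asymptotically powerless} if the lower limit of its risk is at least $1$. In the bulk model a test may use spins outside $\Lambda$. This amounts to randomization, because the spins in $\Lambda$ are sufficient.

\subsection{Main Results}

\begin{defn}
Let $|\cdot|$ be the sup norm and $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$. Let $G(x)=\E_0\sigma_0\sigma_x$ in the bulk model. For $r\ge1$ set
\[
\chi(r)=\sum_{|x|\le r}G(x),\qquad \rho(r)=\sqrt{r^d/\chi(r)} .
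\]
Put $a=1/8$ if $d=2$ and $a=(d-2)/2$ if $d\ge3$.
\end{defn}

Positive constants $c,C$ may change from line to line and never depend on $n$. We write $u_n\ll v_n$ if $u_n/v_n\to0$, and $\asymp$ for equality up to constant factors. The known bounds on $G$, due to \cite{Sim} for all $d$, \cite{Wu} for $d=2$, and \cite{DP} together with the infrared bound for $d\ge4$, give
\begin{equation}\label{eq:rho}
\rho(r)\le Cr^{(d-1)/2},\qquad
\begin{cases}
\rho(r)\asymp r^{1/8},&d=2,\\
cr\le\rho(r)\le Cr\sqrt{\log 2r},&d=4,\\
\rho(r)\asymp r^{(d-2)/2},&d\ge5.
\end{cases}
\end{equation}
We make no assumption on critical exponents for $d=3$.

\subsubsection{Signals on cubes}
Let $\cQ$ be the class of all lattice cubes of side $r$ in $\Lambda$, where $s=r^d=n^{b+o(1)}$ and $b\in(0,1)$ is fixed. For $Q\in\cQ$, let $K_Q(A)=\E_{A\one_Q}\log\cL_{A\one_Q}$ be the Kullback--Leibler divergence of $\P_{A\one_Q}$ from $\P_0$.

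\begin{thm}\label{thm:cube}
Consider the alternative $\Xi(\cQ,A)$, and fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\sum_{Q\in\cQ}e^{-(1-\eps)K_Q(A)}\le s$ for all large $n$, then a scan test is asymptotically powerful.
\item[(b)] If $\sum_{Q\in\cQ}e^{-(1+\eps)K_Q(A)}\ge s$ for all large $n$, then every test is asymptotically powerless.
\end{enumerate}
\end{thm}

In the bulk model $K_Q$ does not depend on $Q$, so the transition is at $K_Q(A)=(1+o(1))\log(n/s)$. In the free model the sum accounts for cubes near the boundary. The next theorem expresses the threshold in terms of $A$. Let $m(h)$ be the magnetization of the critical model on $\Z^2$ in the constant field $h>0$. Camia, Jiang and Newman \cite{CJN} proved that
\begin{equation}\label{eq:B}
B_*:=\lim_{h\downarrow0}h^{-1/15}m(h)\quad\text{exists in }(0,\infty).
\end{equation}
Call $A_*$ a \emph{sharp threshold} if, for every $\eps\in(0,1)$, some test is asymptotically powerful when $A\ge(1+\eps)A_*$ and every test is asymptotically powerless when $A\le(1-\eps)A_*$.

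\begin{thm}\label{thm:explicit}
Consider the alternative $\Xi(\cQ,A)$.
\begin{enumerate}
\item[(a)] For all $d\ge2$, every test is asymptotically powerless if $sA\le\rho(r)\sqrt{\log(n/s)}$, and a scan test is asymptotically powerful if $sA\ge\rho(r)(\log n)^{d/a}$.
\item[(b)] For $d=2$ there is a sharp threshold at
\[
A_*=\Big(\frac{16\log(n/s)}{B_*\,s}\Big)^{15/16}.
\]
\item[(c)] For $d\ge5$ there is a sharp threshold at the positive root $A_*$ of
$\sum_{Q\in\cQ}e^{-A_*^2\Var_0(M_Q)/2}=s$. It satisfies $A_*\asymp s^{-1/2-1/d}\sqrt{\log n}$.
\end{enumerate}
\end{thm}

The test of \cite[Theorem 1]{DMMY}, which works at all temperatures, needs $A\ge C\sqrt{\log n/s}$. By \eqref{eq:rho}, part (a) improves on this by a power of $s$ in every dimension. The lower bound in (a) is of the kind given by the covariance criterion of \cite{DMMY}. Part (b) shows that it has the wrong order in the plane.

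\subsubsection{Arbitrary sparse signals}
Now let $\cS$ be the class of all subsets of $\Lambda$ of size $s$, where $1\le s\le n$. The conditionally centered sum of \cite{MMY} succeeds at all temperatures when $s\tanh A\gg\sqrt n$, and off criticality this is optimal \cite{MR}.

\begin{thm}\label{thm:sparse}
Consider the alternative $\Xi(\cS,A)$.
\begin{enumerate}
\item[(a)] For every $d\ge2$ there are $\eps_d>0$ and a test, not depending on $(s,A)$, which is asymptotically powerful whenever $s\tanh A\ge n^{1/2-\eps_d}$.
\item[(b)] In the bulk model with $d\ge4$ there is a test, not depending on $(s,A)$, which is asymptotically powerful whenever $s\tanh A\ge n^{1/2-1/d+\eps}$ for some fixed $\eps>0$. Every test is asymptotically powerless if $s\tanh A\ll n^{1/2-1/d}$.
\end{enumerate}
\end{thm}

For a typical support we can locate the threshold up to constants in all dimensions.

\begin{thm}\label{thm:typical}
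Let $S$ be uniformly distributed on $\cS$, and let $\mathbb Q$ be the average of $\P_{A\one_S}$ over $S$.
\begin{enumerate}
\item[(a)] If $s\tanh A\ll\rho(L)$, then $\|\mathbb Q-\P_0\|_{TV}\to0$. In particular, every test is asymptotically powerless against $\Xi(\cS,A)$.
\item[(b)] If $s\tanh A\gg\rho(L)$, then a test rejecting for large $M_\Lambda$ has error probabilities tending to $0$ under both $\P_0$ and $\mathbb Q$.
\end{enumerate}
\end{thm}

In the plane $\rho(L)\asymp n^{1/16}$. In view of Theorem \ref{thm:sparse}(b), one might expect $1/16$ to be the minimax exponent too. This is false.

\begin{thm}\label{thm:fractal}
Let $d=2$. There is $\gamma\in(1/16,1/2)$ with the following property. Let $s=\lceil n^b\rceil$ with $b\in(0,1)$. Every test is asymptotically powerless against $\Xi(\cS,A)$ if $b<\gamma$ and $A$ is arbitrary, or if $b\ge\gamma$, $A=n^t$ and
\[
b+t<\frac1{16}+\Big(\gamma-\frac1{16}\Big)\frac{1-b}{1-\gamma}.
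\]
\end{thm}

\subsection{Main Contributions and Future Scope}
Our starting point is the lower bound argument of Xu and Mukherjee \cite[Section 3]{XM}; related arguments appear in \cite{MR,DMMY}. They write the second moment of the likelihood ratio through ratios of partition functions. The logarithm of each ratio is an integrated covariance under the alternative, which the GHS inequality bounds by a covariance under the null. This needs no summability of correlations, so it remains available at criticality. The same inequality also makes the logarithm subadditive in each of the two fields (Lemma \ref{lem:I}). We can therefore run the argument recursively over scales, on a random Cantor set, which gives Theorem \ref{thm:fractal}.

For Theorem \ref{thm:sparse} the difficulty is that the support may cluster at many scales, so that the response to the field is not linear. We show that at most signal sites the surrounding blocks have a biased magnetization on a positive fraction of all scales. Under the null such sites are polynomially rare. We then apply the conditionally centered sum of \cite{MMY,XM} to these sites only.

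Some questions remain. For $d=3,4$, Theorem \ref{thm:cube} is sharp on the scale of $K_Q(A)$, but we convert it to the scale of $A$ only up to logarithmic factors. For arbitrary supports we do not determine the minimax exponent when $d=2,3$, or in the free model, where the signal can hide near the boundary.

\subsection{Outline}
Section \ref{sec:cube} collects the known results we use and treats cubes. Section \ref{sec:sparse} treats arbitrary supports. Four lemmas about the Ising model are stated where needed and proved in Section \ref{sec:aux}.

\section{Proof of Theorems \ref{thm:cube} and \ref{thm:explicit}}\label{sec:cube}

Write $\Sigma_{xy}=\E_0\sigma_x\sigma_y$, and let $U_4(x,y,z,w)$ be the joint cumulant of $\sigma_x,\sigma_y,\sigma_z,\sigma_w$ under $\P_0$. Facts (F1)--(F3) below hold for all finite Ising ferromagnets, and pass to the bulk model by taking limits.

\begin{enumerate}
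\item[(F1)] (Griffiths and FKG inequalities, see \cite{FV}.) Spin products have nonnegative means and covariances, and their means increase with the couplings and the field. Increasing events are positively correlated, and $\P_\mu$ is stochastically increasing in $\mu$. In particular $0\le\Sigma_{xy}\le G(x-y)$.
\item[(F2)] (GHS inequality \cite{GHS}.) $\Cov_\mu(\sigma_x,\sigma_y)$ is nonincreasing in $\mu\ge0$. Hence for fields $\mu,f$ we have $\Var_\mu(f\cdot\sigma)\le f^\top\Sigma f$ and $F(f)\le f^\top\Sigma f/2$.
\item[(F3)] (Aizenman \cite{Aiz}.) We have $|U_4(x,y,z,w)|\le2\Sigma_{xy}\Sigma_{zw}$, and the tree bound
$|U_4(x,y,z,w)|\le2\sum_u\Sigma_{ux}\Sigma_{uy}\Sigma_{uz}\Sigma_{uw}$.
\item[(F4)] In the bulk model with $d=4$, for points at mutual distances greater than $\ell$, the tree bound holds with $2$ replaced by $C(\sum_{|x|\le\ell}G(x)^2)^{-c}$ \cite[Theorem 1.3]{ADC}. This factor tends to $0$ as $\ell\to\infty$, because $\sum_xG(x)^2=\infty$ \cite{DP}.
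\item[(F5)] In the critical planar FK-Ising model, with any boundary condition, an annulus of radii $1\le r<R$ is crossed with probability at most $C(r/R)^{1/8}$. This is the standard consequence of the one-arm, crossing and mixing estimates of \cite{DHN}. In particular, in zero field, the magnetization at distance $R$ from a plus boundary is at most $CR^{-1/8}$.
\end{enumerate}

We also use, for $1\le r\le R$,
\begin{equation}\label{eq:scale}
c(R/r)^a\le\frac{\rho(R)}{\rho(r)}\le(R/r)^{d/2},\qquad G(x)\le C\rho(|x|\vee1)^{-2}.
\end{equation}
For $d\ge3$ the first inequality is the sliding-scale infrared bound $\chi(R)/R^2\le C\chi(r)/r^2$ of \cite[Theorem 5.6]{ADC}, and for $d=2$ it follows from \eqref{eq:rho}. The second says that $\chi$ is nondecreasing. The third follows by averaging the Messager--Miracle-Sol\'e inequality \cite{MMS}, $G(x)\le G(y)$ for $|y|\le|x|/d$, over $y$. Splitting according to whether $|y-i|\le r$, we obtain for all sites $i,z$
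\begin{equation}\label{eq:box}
\sum_{y\in B(z,3r)}G(y-i)\le C\chi(r).
\end{equation}

The basic quantity for all lower bounds is
\[
I(\mu,\nu):=\log\E_0[\cL_\mu\cL_\nu]=F(\mu+\nu)-F(\mu)-F(\nu).
\]
The first assertion of the next lemma is the estimate of \cite{XM}.

\begin{lem}\label{lem:I}
For all fields, $0\le I(\mu,\nu)\le\mu^\top\Sigma\nu$. Moreover $I$ is nondecreasing in each argument, and
$I(\sum_i\mu_i,\sum_j\nu_j)\le\sum_{i,j}I(\mu_i,\nu_j)$ for finite families of fields $\mu_i,\nu_j$.
\end{lem}
\begin{proof}
We have $I(\mu,\nu)=\int_0^1\int_0^1\Cov_{u\mu+v\nu}(\mu\cdot\sigma,\nu\cdot\sigma)\,du\,dv$, so the first claim follows from (F1) and (F2). The derivative of $I$ in the coordinate $\mu_x$ is $\E_{\mu+\nu}\sigma_x-\E_\mu\sigma_x$. It is nonnegative by (F1) and nonincreasing in $\mu$ by (F2). Since $I(0,\nu)=0$, this gives monotonicity and subadditivity in $\mu$. The same holds in $\nu$ by symmetry.
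\end{proof}

We use the truncated second moment method in its usual form. Let $\cL$ be the average of $\cL_\mu$ under a prior on the alternative. Suppose that
\begin{equation}\label{eq:second}
0\le\widetilde\cL\le\cL,\qquad \E_0\widetilde\cL\to1,\qquad\limsup\E_0\widetilde\cL^2\le1 .
\end{equation}
Then $\E_0|\cL-1|\le\E_0|\widetilde\cL-1|+1-\E_0\widetilde\cL\to0$, so every test is asymptotically powerless.

The next two lemmas are proved in Section \ref{sec:aux}. A site is \emph{odd} or \emph{even} according to the parity of the sum of its coordinates.

\begin{lem}\label{lem:free}
For every site $x$ and integer $r\ge1$, we have $\sum_{y\in B(x,r)}\langle\sigma_x\sigma_y\rangle_{B(x,r)}\ge c\chi(r)$. This remains true if the sum is restricted to odd $y$, or to even $y$.
\end{lem}

\begin{lem}\label{lem:LY}
For every field $\nu$ and $y\in D$,
\[
\E_\nu\sigma_y\ge(\Sigma\nu)_y-\frac16\sum_{i,j,k}|U_4(y,i,j,k)|\,\nu_i\nu_j\nu_k .
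\]
\end{lem}

Let $R$ be a cube of side $\ell$. Applying Lemma \ref{lem:free} and (F1) to the sites $x$ with $B(x,\lfloor\ell/4\rfloor)\subset R$ gives
\begin{equation}\label{eq:var}
\langle M_R^2\rangle_R\ge c\ell^d\chi(\ell)=c\ell^{2d}/\rho(\ell)^2,
\end{equation}
the case of bounded $\ell$ being trivial. For the rest of this section put
\[
\psi_Q(u)=F(u\one_Q),\qquad\kappa=sA/\rho(r),\qquad\text{so that }\kappa^2=A^2s\chi(r).
\]

\begin{lem}\label{lem:KL}
For $Q\in\cQ$, the function $K_Q$ is increasing and $\Var_{A\one_Q}(\log\cL_{A\one_Q})\le2K_Q(A)$. Moreover $K_Q(A)\le\kappa^2/2$, and $K_Q(A)\ge c\kappa^{a/(d-a)}-1/2$ if $1\le\kappa\le r$.
\end{lem}
\begin{proof}
Drop the subscript $Q$. We have $K(A)=A\psi'(A)-\psi(A)=\int_0^Au\psi''(u)\,du$. By (F2), $\psi''$ is nonincreasing and at most $s\chi(r)$. The variance in question is $A^2\psi''(A)$, so all claims but the last follow.

Let $\ell=\lceil r\kappa^{-1/(d-a)}\rceil$. By \eqref{eq:scale}, $A\ell^d/\rho(\ell)\ge c\kappa(\ell/r)^{d-a}\ge c$. So \eqref{eq:var} gives $\langle e^{AM_R}\rangle_R\ge1+A^2\langle M_R^2\rangle_R/2\ge1+c$ for every cube $R$ of side $\ell$. The cube $Q$ contains at least $c\kappa^{d/(d-a)}$ disjoint such cubes. Deleting all edges not inside one of them decreases $\E_0e^{AM_Q}$, by (F1). Hence $\psi(A)\ge c\kappa^{d/(d-a)}$. Finally, integrate $(\psi(u)/u)'=K(u)/u^2\le K(A)/u^2$ over $[A/\kappa,A]$. This gives $K(A)\ge\psi(A)/\kappa-\psi(A/\kappa)$, and $\psi(A/\kappa)\le1/2$.
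\end{proof}

\subsection{Proof of Theorem \ref{thm:cube}}
Note that $|\cQ|=(1+o(1))n$. If $\kappa\le\sqrt{\log(n/s)}$, then all $K_Q(A)\le\frac12\log(n/s)$, so for large $n$ the hypothesis of (b) holds and that of (a) fails. If $\kappa\ge(\log n)^{d/a}$, then $\min_QK_Q(A)\gg\log n$ by Lemma \ref{lem:KL}, and the reverse is true. The set $\Xi(\cQ,A)$ shrinks as $A$ grows. We may therefore decrease $A$ in (a), or increase it in (b), and assume that
\[
\sqrt{\log(n/s)}\le\kappa\le(\log n)^{d/a}.
\]
Write $K_Q=K_Q(A)$, $\cL_Q=\cL_{A\one_Q}$ and $K_{\min}=\min_QK_Q$. Lemma \ref{lem:KL} gives $K_{\min}\gg\log\kappa$. With Chebyshev's inequality it also gives
\begin{equation}\label{eq:conc}
\max_{Q\in\cQ}\P_{A\one_Q}\big(|\log\cL_Q-K_Q|>\eps K_Q/2\big)\le\frac{8}{\eps^2K_{\min}}\to0 .
\end{equation}

\subsubsection{Proof of part (a)}
Let $\delta=\kappa^{-3}$. Partition the set of lowest corners of cubes in $\cQ$ into boxes with side lengths between $\delta r/2$ and $2\delta r$. This splits $\cQ$ into groups, each of size at least $c\delta^ds$. From each group choose a cube $Q^*$ maximizing $K_Q$. By hypothesis, $\sum_{Q^*}e^{-(1-\eps)K_{Q^*}}\le C\delta^{-d}$.

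Reject if $\log\cL_{Q^*}\ge(1-\eps/2)K_{Q^*}$ for some chosen cube. Since $\E_0\cL_{Q^*}=1$, the type I error is at most $C\delta^{-d}e^{-\eps K_{\min}/2}\to0$.

Suppose $\mu\ge A\one_Q$, and let $Q^*$ be chosen from the group of $Q$. Rejection is an increasing event, so it suffices to treat the field $\mu'=A\one_{Q\cap Q^*}$. Put $\nu=A\one_{Q^*\setminus Q}$, and note $|Q^*\setminus Q|\le C\delta s$. By (F2), the Kullback--Leibler divergence of $\P_{\mu'}$ from $\P_{A\one_{Q^*}}$ is
\[
F(\mu'+\nu)-F(\mu')-\E_{\mu'}(\nu\cdot\sigma)\le\tfrac12\nu^\top\Sigma\nu\le C\delta\kappa^2\to0 .
\]
By Pinsker's inequality and \eqref{eq:conc}, the type II error tends to $0$ uniformly.

\subsubsection{Proof of part (b)}
Let $J=\lceil\kappa^{2/a}\rceil$. Split $\cQ$ into at most $J^ds$ classes according to the lowest corner modulo $Jr$. By hypothesis, some class $\cQ'$ satisfies
\[
W:=\sum_{Q\in\cQ'}e^{-(1+\eps)K_Q}\ge J^{-d}.
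\]
Take the prior $\pi_Q=e^{-(1+\eps)K_Q}/W$ on $\cQ'$, and set
\[
\widetilde\cL=\sum_{Q\in\cQ'}\pi_Q\cL_Q\one\{\log\cL_Q\le(1+\eps/2)K_Q\}.
\]
Then $\E_0\widetilde\cL\to1$ by \eqref{eq:conc}. Distinct $Q,Q'\in\cQ'$ are at distance at least $(J-1)r$. Lemma \ref{lem:I} and \eqref{eq:scale} thus give $I(A\one_Q,A\one_{Q'})\le C\kappa^2J^{-2a}\le C\kappa^{-2}$. Hence
\[
\E_0\widetilde\cL^2\le\sum_{Q\in\cQ'}\pi_Q^2e^{(1+\eps/2)K_Q}+e^{C\kappa^{-2}}
\le J^de^{-\eps K_{\min}/2}+e^{C\kappa^{-2}}\to1,
\]
which verifies \eqref{eq:second}. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}
Part (a) follows from Theorem \ref{thm:cube} and the first paragraph of its proof.

\subsubsection{Proof of part (b)}
Let $x\in Q$ and $u>0$. Let $m^{\rm f}_x(u)$ and $m^+_x(u)$ be the magnetizations at $x$ of the model on $Q$ in the constant field $u$, with free and plus boundary conditions. By (F1),
\[
m_x^{\rm f}(u)\le\E_{u\one_Q}\sigma_x\le m(u)\le m_x^+(u).
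\]
The plus boundary condition is an additional nonnegative field. As in \cite{CGN}, (F2) therefore gives $m_x^+(u)-m_x^+(0)\le m_x^{\rm f}(u)$. By (F5), $m_x^+(0)\le C\dist(x,Q^c)^{-1/8}$. Summing over $x\in Q$ yields $|\psi_Q'(u)-s\,m(u)|\le Cs^{15/16}$.

Take $A=\lambda A_*$ with $\lambda>0$ fixed. Then $A\to0$ and $As^{15/16}=O((\log n)^{15/16})$. By \eqref{eq:B}, uniformly in $Q$,
\[
K_Q(A)=\int_0^A\big(\psi_Q'(A)-\psi_Q'(u)\big)du
=\frac{B_*+o(1)}{16}\,sA^{16/15}+O(As^{15/16})
=(\lambda^{16/15}+o(1))\log\frac ns .
\]
Now apply Theorem \ref{thm:cube}.

\subsubsection{Proof of part (c)}
By \eqref{eq:rho} and \eqref{eq:var}, $V_Q:=\Var_0M_Q\asymp r^{d+2}$ uniformly in $Q$. This gives the order of $A_*$. The sum $\sum_{x\in Q}G(u-x)$ is at most $Cr^2$, and at most $Cr^d\dist(u,Q)^{2-d}$ when $\dist(u,Q)\ge r$. So the tree bound shows that the sum of $|U_4|$ over $Q^4$ is at most $Cr^{d+8}$. By (F2) and Lemma \ref{lem:LY},
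\[
0\le V_Qu-\psi_Q'(u)\le Cu^3r^{d+8}.
\]
For $A=\lambda A_*$ we get $K_Q(A)=\lambda^2A_*^2V_Q/2+O(r^{4-d}\log^2n)$. The error tends to $0$, and Theorem \ref{thm:cube} applies. \qed

\section{Proof of Theorems \ref{thm:sparse}, \ref{thm:typical} and \ref{thm:fractal}}\label{sec:sparse}

In this section $Q\subset\Z^d$ denotes a cube of arbitrary side $r$, and $\widehat Q$ the concentric cube of side $3r$. Call $Q$ \emph{interior} if $\widehat Q\subset D$. Define
\[
Y_Q=f_Q\cdot\sigma,\qquad f_Q(y)=\rho(r)r^{-d}\,\one\{y\in\widehat Q\cap D,\ y\text{ odd}\}.
\]
By \eqref{eq:box} and Lemma \ref{lem:free}, there is $c_1=c_1(d)>0$ such that
\begin{equation}\label{eq:f}
(\Sigma f_Q)_i\le\frac C{\rho(r)}\ \text{ for all }i,\qquad
(\Sigma f_Q)_i\ge\frac{c_1}{\rho(r)}\ \text{ if $Q$ is interior and }i\in Q.
\end{equation}
Label a triple of sites so that $|j-k|$ is its diameter. Then (F3), \eqref{eq:scale} and \eqref{eq:f} give
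\begin{equation}\label{eq:triple}
\sum_yf_Q(y)|U_4(y,i,j,k)|\le\frac{C\,w(i,j,k)}{\rho(r)},\qquad
w(i,j,k):=\rho(\diam\{i,j,k\}\vee1)^{-2}.
\end{equation}
By Lemma \ref{lem:LY}, every field $\nu$ supported on an interior cube $Q$ therefore satisfies
\begin{equation}\label{eq:response}
\E_\nu Y_Q\ge\frac{c_1\nu(Q)-C\cE(\nu)}{\rho(r)},\qquad
\cE(\nu):=\sum_{i,j,k}w(i,j,k)\nu_i\nu_j\nu_k .
\end{equation}

\begin{defn}
A \emph{dyadic cube} is a set $2^kz+\{0,\dots,2^k-1\}^d$ with $z\in\Z^d$ and $k\ge0$. A field $\nu$ supported on a dyadic cube $Q$ of side $r$ is \emph{$\eps$-spread} on $Q$ if $\nu(Q)=\rho(r)$ and $\nu(Q')\le\rho(\ell)(\ell/r)^\eps$ for every dyadic $Q'\subset Q$ of side $\ell$.
\end{defn}

The next lemma, proved in Section \ref{sec:aux}, says that the response to a spread field is close to linear.

\begin{lem}\label{lem:spread}
For each $\eps\in(0,1)$ there are $\theta>0$ and $r_0$ such that
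\[
\E_{\theta\nu}Y_Q\ge c_1\theta/2
\]
whenever $\nu$ is $\eps$-spread on an interior dyadic cube $Q$ of side at least $r_0$. In the bulk model with $d\ge4$, this holds for every $\theta>0$, with $r_0$ depending on $\eps$ and $\theta$.
\end{lem}

Let $N=\lceil\log_2L\rceil$, and let $Q_k(x)$ be the dyadic cube of side $2^k$ containing $x$. Our tests are based on
\[
T_x=\sum_{k=0}^NY_{Q_k(x)},\qquad x\in\Lambda .
\]
For $j\le k$, \eqref{eq:f} and \eqref{eq:scale} give
$\Cov_0(Y_{Q_j(x)},Y_{Q_k(x)})\le C\rho(2^j)/\rho(2^k)\le C2^{-a(k-j)}$.
By (F2), there is thus $C_1=C_1(d)$ such that for all fields $\mu$ and all $\lambda>0$,
\begin{equation}\label{eq:T}
\Var_\mu T_x\le C_1N,\qquad\P_0(T_x\ge\lambda N)\le e^{-\lambda^2N/(2C_1)} .
\end{equation}

\begin{lem}\label{lem:thick}
For each $\eps\in(0,1)$ there are $\delta,\lambda>0$ such that the following holds for large $n$. Put $\Gamma=\{x\in\Lambda:\dist(x,\Z^d\setminus D)\le L^{1-\delta/2}\}$, which is empty in the bulk model. If $\mu,\bar\mu$ are fields on $\Lambda$ with $\bar\mu\le\min(\mu,1)$, then
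\[
\bar\mu\big(\{x\in\Lambda\setminus\Gamma:\ \E_\mu T_x<2\lambda N\}\big)\le C\rho(L)L^{2\eps}.
\]
In the bulk model with $d\ge4$, any fixed $\lambda>0$ may be used.
\end{lem}
\begin{proof}
We use the construction from the proof of Frostman's lemma (see \cite[Chapter 8]{Mat}) and count its truncations. Let $h(\ell)=\rho(\ell)\ell^\eps$ and $\nu^{(-1)}=\bar\mu$. For $k=0,\dots,N$, call a dyadic cube $Q$ of side $2^k$ \emph{saturated} if $\nu^{(k-1)}(Q)\ge h(2^k)$. Obtain $\nu^{(k)}$ by multiplying $\nu^{(k-1)}$, on each such cube, by the constant that makes its mass $h(2^k)$. Elsewhere the field is unchanged.

Each multiplier is at least a constant $c_0=c_0(d)\in(0,1/2]$. Indeed, it is at least $\rho(1)$ for $k=0$, and at least $2^{-d}h(2^k)/h(2^{k-1})$ for $k\ge1$. If $Z(x)$ denotes the number of saturated cubes containing $x$, then
\[
\sum_x\bar\mu_xc_0^{Z(x)}\le\nu^{(N)}(\Lambda)\le h(2^N)\le C\rho(L)L^\eps .
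\]
With $\delta=\eps/(2\log_2(1/c_0))$, it follows that $\bar\mu(\{Z<2\delta N\})\le C\rho(L)L^{2\eps}$.

Take $\theta,r_0$ from Lemma \ref{lem:spread}, and enlarge $r_0$ so that $r_0^\eps\ge\theta$. Let $Q$ be saturated and interior, of side $r=2^k\ge r_0$. Then $\nu=r^{-\eps}\nu^{(k)}\one_Q$ is $\eps$-spread on $Q$, and $\theta\nu\le\mu$. Hence $\E_\mu Y_Q\ge c_1\theta/2$. All other cubes have $\E_\mu Y_Q\ge0$.

If $x\notin\Gamma$, at most $\delta N/2+O(1)$ of the cubes $Q_k(x)$ fail to be interior or have side less than $r_0$. So $Z(x)\ge2\delta N$ implies $\E_\mu T_x\ge c_1\theta\delta N/2$. Take $\lambda=c_1\theta\delta/4$. The last claim holds because $\theta$ is then arbitrary and $\delta$ does not depend on it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}
Let $\mu\in\Xi(\cS,A)$. The field $\min(\mu,1)$ has total mass at least $s\tanh A$.

\subsubsection{Proof of part (a)}
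We construct a test which succeeds when the even sites carry at least half of this mass. Exchanging parities gives a second test, and we reject if either does. Let $\bar\mu$ be the restriction of $\min(\mu,1)$ to even sites. Apply Lemma \ref{lem:thick} with $\eps=1/8$, and select the sites
\[
\cT=\{x\in\Lambda\text{ even}:\ x\in\Gamma\text{ or }T_x\ge\lambda N\}.
\]
By \eqref{eq:T} and $|\Gamma|\le CnL^{-\delta/2}$, we can fix $\eps_d\in(0,1/(4d))$ such that $\E_0|\cT|\ll n^{1-4\eps_d}$. Reject if $|\cT|>n^{1-4\eps_d}$, or if
\[
W:=\sum_{x\in\cT}(\sigma_x-\tanh H_x)>n^{1/2-3\eps_d/2},
\qquad\text{where }H_x=\beta\sum_{y\in D,\,y\sim x}\sigma_y .
\]
Condition on the odd spins, as in Besag's coding method \cite{Bes}. They determine $\cT$ and all $H_x$ with $x$ even. Under $\P_\mu$ the even spins are then independent, with means $\tanh(H_x+\mu_x)$. So $W$ has conditional variance at most $|\cT|$. Its conditional mean is $0$ under $\P_0$, and the type I error is at most $o(1)+n^{-\eps_d}$.

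Under $\P_\mu$ the conditional mean is at least $c\bar\mu(\cT)$, since $|H_x|\le2d\beta$. Lemma \ref{lem:thick}, Chebyshev's inequality with \eqref{eq:T}, and \eqref{eq:rho} give
\[
\E_\mu\bar\mu(\Lambda\setminus\cT)\le CL^{d/2-1/4}+\frac{C_1}{\lambda^2N}\bar\mu(\Lambda)=o(\bar\mu(\Lambda)),
\]
because $\bar\mu(\Lambda)\ge\frac12n^{1/2-\eps_d}$ and $d\eps_d<1/4$. Thus $\bar\mu(\cT)\ge\frac14n^{1/2-\eps_d}$ with probability tending to one, uniformly in $\mu$. On this event, either $|\cT|>n^{1-4\eps_d}$, or $W$ exceeds its cutoff with conditional probability $1-O(n^{-2\eps_d})$.

\subsubsection{Proof of part (b)}
Let $\lambda=\sqrt{2C_1d}$, and reject if $\max_{x\in\Lambda}T_x\ge\lambda N$. By \eqref{eq:T} the type I error is at most $ne^{-dN}\to0$. If $s\tanh A\ge n^{1/2-1/d+\eps}$, then $s\tanh A\gg\rho(L)L^{2\eps}$ by \eqref{eq:rho}. Lemma \ref{lem:thick} with $\bar\mu=\min(\mu,1)$ then provides a site $x$ with $\E_\mu T_x\ge2\lambda N$. The type II error is at most $C_1/(\lambda^2N)\to0$. The lower bound follows from Theorem \ref{thm:typical}(a), proved next, since $\rho(L)\ge cn^{1/2-1/d}$. \qed

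\subsection{Proof of Theorem \ref{thm:typical}}
Put $\tau=\tanh A$ and $p=s/n$. Write $\mathbf P$ and $\mathbf E$ for the law of $S$ and its expectation. Then $\mathbf P(R\subset S)\le p^{|R|}$ for all $R\subset\Lambda$. Expanding $\prod_{j\in S}(1+(e^{v_j}-1))$, we get for $v\ge0$
\begin{equation}\label{eq:sample}
\mathbf E\exp\Big(\sum_{j\in S}v_j\Big)\le\exp\Big(p\sum_{j\in\Lambda}(e^{v_j}-1)\Big).
\end{equation}

\subsubsection{Proof of part (a)}
Since $\cL_{A\one_{\{i\}}}=1+\tau\sigma_i$, we have $I(A\one_{\{i\}},A\one_{\{j\}})=\log(1+\tau^2\Sigma_{ij})$. By subadditivity,
\[
I(A\one_S,A\one_{S'})\le\sum_{j\in S'}u_j(S),\qquad u_j(S):=\tau^2\sum_{i\in S}\Sigma_{ij}.
\]
Let $z=\log\rho(L)\ge c\log n$. Using \eqref{eq:sample} and $e^{zx}-1\le xe^z$ for $x\in[0,1]$, for large $n$ we have
\[
\mathbf Ee^{zu_j(S)}\le\exp\big(p\tau^2\chi(L)\rho(L)\big)=\exp\big(s\tau^2/\rho(L)\big)\le e .
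\]
So for a large constant $C_2$, the event $\mathcal G=\{\max_{j\in\Lambda}u_j(S)\le C_2\}$ has probability tending to one. Put $\widetilde\cL=\mathbf E[\cL_{A\one_S}\one_{\mathcal G}]$, so that $\E_0\widetilde\cL\to1$. Applying \eqref{eq:sample} to an independent copy $S'$ gives
\[
\E_0\widetilde\cL^2\le\mathbf E\Big[\one_{\mathcal G}\exp\Big(pe^{C_2}\sum_{j\in\Lambda}u_j(S)\Big)\Big]
\le\exp\big(e^{C_2}s^2\tau^2/\rho(L)^2\big)\to1 .
\]
This verifies \eqref{eq:second}.

\subsubsection{Proof of part (b)}
By (F2), $\Var_\mu M_\Lambda\le n^2/\rho(L)^2$ for every field $\mu$. By Chebyshev's inequality it suffices to show that
\begin{equation}\label{eq:mean}
\rho(L)n^{-1}\E_{A\one_S}M_\Lambda\to\infty\quad\text{in $\mathbf P$-probability},
\end{equation}
since we can then reject when $\rho(L)M_\Lambda/n$ exceeds a slowly diverging cutoff.

Fix an integer $m\ge4$, and let $r=\lfloor L/m\rfloor$ and $\theta=m^{-a/2}$. Constants below do not depend on $m$. Choose $(m-2)^d$ cubes $Q$ from the grid of mesh $r$, each with $\widehat Q\subset\Lambda$. Put
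\[
\alpha=\frac{\theta\rho(r)}{pr^d},\qquad\nu_Q=\alpha\one_{S\cap Q}.
\]
The hypothesis gives $\alpha/\tau\to0$. Hence $\alpha\to0$, and $\nu_Q\le A\one_S$ for large $n$. Since $pr^d\to\infty$, we have $\nu_Q(Q)/\rho(r)\to\theta$ in probability. Sorting triples by their number of distinct points and the dyadic scale of their diameter gives
\[
\mathbf E\,\cE(\nu_Q)\le C\alpha^3pr^d\big(1+p\chi(r)\log r+p^2r^d\chi(r)\big)
=C\theta\rho(r)\Big(\alpha^2+\frac{\alpha\theta\log r}{\rho(r)}+\theta^2\Big).
\]
This is at most $C\theta^3\rho(r)$ for large $n$. By \eqref{eq:response} and Markov's inequality for $\sum_Q\cE(\nu_Q)$, with probability at least $1-C\theta^2-o(1)$ we have $\sum_Q\E_{A\one_S}Y_Q\ge c\theta m^d$. All spins have nonnegative mean, and each site lies in at most $3^d$ of the cubes $\widehat Q$. On that event, therefore,
\[
\E_{A\one_S}M_\Lambda\ge c\theta n/\rho(r)\ge cm^{a/2}n/\rho(L).
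\]
Letting $n\to\infty$ and then $m\to\infty$ proves \eqref{eq:mean}. \qed

\subsection{Proof of Theorem \ref{thm:fractal}}
In the plane, $I(\mu,\mu')$ is small for fields on distant squares, however strong the fields are. The proof is in Section \ref{sec:aux}.

\begin{lem}\label{lem:planar}
Let $d=2$. There is an integer $C_0$ such that $I(\mu,\mu')\le C(r/u)^{1/4}$ whenever $\mu,\mu'$ are supported on two squares of side $r$ in $\Lambda$ at distance $u\ge C_0r$.
\end{lem}

\emph{The prior.} Let $m$ be a large even integer, and put
\[
R=m^{16}/2,\qquad\gamma=\frac{\log m}{\log R}\in\Big(\frac1{16},\frac12\Big).
\]
Let $r_0\ge1$ be an integer such that either $r_0=1$ or $A\le r_0^{-15/8}$, and put $r_j=r_0R^j$. We define a random \emph{set of level $j$} inside any square of side $r_j$. A set of level $0$ is the whole square.

To form a set of level $j+1$, divide the square into $m^2$ equal blocks, indexed by $v\in\{1,\dots,m\}^2$, and divide each block into cells of side $r_j$. In the concentric half-size square of each block, fix a square array of $H\ge c(R/m)^2$ cells with spacing $(C_0+1)r_j$. In each block, independently, choose one of these cells uniformly and place in it an independent set of level $j$. A set of level $j$ thus has $r_0^2m^{2j}=r_0^2(r_j/r_0)^{2\gamma}$ sites.

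\emph{The recursion.} Let $S,S'$ be independent sets of level $j$ in the same square. Let $e_j$ be the maximum of $\mathbf E\exp I(A\one_S,A\one_{S'})$ over positions of this square in $\Lambda$. Constants in this step do not depend on $m$, $r_0$ or $j$. If $r_0=1$ then $e_0\le2$. Otherwise $\log e_0\le A^2r_0^2\chi(r_0)\le C$, by Lemma \ref{lem:I}.

At level $j+1$, write the two fields as $\sum_v\mu_v$ and $\sum_v\mu_v'$ according to blocks. For $v\ne v'$, the cells carrying $\mu_v$ and $\mu'_{v'}$ are at distance at least $c|v-v'|r_jR/m$. By Lemma \ref{lem:planar},
\[
\sum_{v\ne v'}I(\mu_v,\mu'_{v'})\le C(m/R)^{1/4}\sum_{v\ne v'}|v-v'|^{-1/4}\le Cm^4R^{-1/4}\le C.
\]
The $m^2$ variables $I(\mu_v,\mu_v')$ are independent. The two cells chosen in block $v$ coincide with probability $1/H$. Otherwise they are at a distance $u\ge C_0r_j$, and $e^{I(\mu_v,\mu_v')}\le1+C(r_j/u)^{1/4}$. Averaging over the array gives
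\[
\mathbf Ee^{I(\mu_v,\mu_v')}\le1+C(m/R)^{1/4}+e_j/H .
\]
Now use the subadditivity in Lemma \ref{lem:I}. Since $m^2(m/R)^{1/4}\le C$ and $m^2/H\le Cm^{-28}$, there is an absolute constant $C_3$ such that
\[
e_0\le\exp(C_3),\qquad e_{j+1}\le\exp\big(C_3+C_3m^{-28}e_j\big).
\]
Fix $m$ so large that $C_3m^{-28}\exp(C_3+1)\le1$. By induction, $e_j\le\exp(C_3+1)$ whenever $r_j\le L$.

\emph{Choice of parameters.} If $b<\gamma$, take $x=0$ and $r_0=1$. Otherwise let $x_0=(b-\gamma)/(1-\gamma)$. The hypothesis on $t$ is then equivalent to $t<-15x_0/16$. Choose $x\in(x_0,1)$ with $t<-15x/16$, and let $r_0=\lceil n^{x/2}\rceil$. Then $A\le r_0^{-15/8}$ for large $n$.

In both cases let $k$ be maximal with $r_k\le L/\log^2L$. A set of level $k$ has $n^{x+(1-x)\gamma+o(1)}\ge s$ sites. Place $J=\lfloor\frac12\log L\rfloor$ squares of side $r_k$ in $\Lambda$, at mutual distances at least $r_k\log L$. Choose one uniformly, sample a set of level $k$ in it, and put the field $A$ on its first $s$ sites in lexicographic order. This defines a prior on $\Xi(\cS,A)$. Since $I$ is monotone, Lemma \ref{lem:planar} shows that its likelihood ratio satisfies
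\[
\E_0\cL^2\le e_k/J+\exp\big(C(\log L)^{-1/4}\big)\to1 .
\]
So \eqref{eq:second} holds with $\widetilde\cL=\cL$. \qed

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:free}}
We compare domains by reflection, in the spirit of \cite{MMS,DP}. We need the inequality of Ding, Song and Sun \cite{DSS}: in a finite ferromagnet with an arbitrary real external field, the covariance of $\sigma_x$ and $\sigma_y$ is at most its value in zero field.

By translation assume $x=0$, and let $R_0=B(0,r)$. Given a box $R_k$, let $H_k$ be the layer of sites just outside one of its faces, and let $\vartheta_k$ be the reflection in the hyperplane containing $H_k$. Put $R_{k+1}=R_k\cup H_k\cup\vartheta_kR_k$. The faces are chosen by cycling through the $2d$ directions. Then $R_k\uparrow\Z^d$, and $|\vartheta_ky|\ge2^{\lfloor k/(2d)\rfloor}r$ for $y\in R_0$.

Given the spins on $H_k$, the two halves of $R_{k+1}$ are independent and have the same law up to reflection. Each is a ferromagnet with an external field. Hence, for $y\in R_0$,
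\[
\langle\sigma_0\sigma_y\rangle_{R_{k+1}}-\langle\sigma_0\sigma_{\vartheta_ky}\rangle_{R_{k+1}}
=\big\langle\Cov(\sigma_0,\sigma_y\mid\sigma|_{H_k})\big\rangle_{R_{k+1}}
\le\langle\sigma_0\sigma_y\rangle_{R_k}.
\]
Summing over $k$ and using \eqref{eq:scale},
\[
G(y)-\langle\sigma_0\sigma_y\rangle_{R_0}\le\sum_{k\ge0}G(\vartheta_ky)\le C\rho(r)^{-2}.
\]
For $1\le\ell\le r$, summing over $|y|\le\ell$ gives
$\sum_{y\in R_0}\langle\sigma_0\sigma_y\rangle_{R_0}\ge\chi(\ell)(1-C(\ell/r)^{2a})$.
Take $\ell$ to be a small constant multiple of $r$, and note that $\chi(\ell)\ge c\chi(r)$ by \eqref{eq:scale}. For bounded $r$ the term $y=0$ suffices.

Finally, each $y\in R_0$ has a neighbor $y'\in R_0$, and $\langle\sigma_0\sigma_{y'}\rangle_{R_0}\ge\tanh(\beta)\langle\sigma_0\sigma_y\rangle_{R_0}$ by (F1). So each parity class carries a fixed fraction of the sum. \qed

\subsection{Proof of Lemma \ref{lem:LY}}
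Inequalities of this type for the total magnetization were derived from the Lee--Yang theorem by Baker \cite{Bak} and Newman \cite{New}. We need a version for a single spin. It suffices to work in finite volume. The Lee--Yang theorem \cite{LY}, together with Hurwitz's theorem, says that $\E_0e^{z\cdot\sigma}\ne0$ if each $z_x$ either vanishes or has positive real part. Put
\[
f(t)=\E_0[\sigma_ye^{t\nu\cdot\sigma}]\big/\E_0[e^{t\nu\cdot\sigma}].
\]
Taking $z=t\nu+\zeta\one_{\{y\}}$ shows that $f(t)\ne-\coth\zeta$ whenever $\Re t>0$ and $\Re\zeta>0$. The values $-\coth\zeta$ fill the open left half plane except for the point $-1$. Since $f$ is continuous on $\{\Re t>0\}$ and nonnegative on $(0,\infty)$, it follows that $\Re f\ge0$ on this half plane.

Moreover $f$ is meromorphic, odd, real on the real axis, and analytic at $0$. So $z\mapsto if(-iz)$ is an odd meromorphic function, real on the real axis, with nonnegative imaginary part on the upper half plane. Its Herglotz representation gives
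\[
f(t)=b_0t+\sum_{j\ge1}\frac{b_jt}{1+t^2/t_j^2},\qquad b_0,b_1,\ldots\ge0,
\]
where $\pm it_j$ are the poles of $f$. Since $(1+u)^{-1}\ge1-u$, we obtain $f(1)\ge f'(0)+f'''(0)/6$. Here $f(1)=\E_\nu\sigma_y$, $f'(0)=(\Sigma\nu)_y$, and $f'''(0)=\sum_{i,j,k}U_4(y,i,j,k)\nu_i\nu_j\nu_k$. \qed

\subsection{Proof of Lemma \ref{lem:spread}}
Let $r$ be the side of $Q$. For $\ell\in\{1,2,4,\dots,r\}$, a ball of radius $\ell$ meets at most $3^d$ dyadic cubes of side $\ell$. Therefore
\[
v(\ell):=\max_i\nu(B(i,\ell))\le3^d\rho(\ell)(\ell/r)^\eps .
\]
Let $\eta\le1$ be a power of $2$ with $\eta r\ge1$. Call a triple in $Q$ \emph{close} if two of its entries are within distance $\eta r$. Sorting close triples by the dyadic scale of their diameter, and using $v(\ell\wedge\eta r)\le C\rho(\ell)\eta^\eps$, we get
\begin{equation}\label{eq:close}
\sum_{\text{close}}w(i,j,k)\nu_i\nu_j\nu_k
\le C\nu(Q)\sum_\ell\frac{v(\ell)\,v(\ell\wedge\eta r)}{\rho(\ell)^2}\le C_\eps\eta^\eps\rho(r).
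\end{equation}
For $\eta=1$ all triples are close. Then \eqref{eq:response} gives $\E_{\theta\nu}Y_Q\ge c_1\theta-C_\eps\theta^3$, and the first claim follows by taking $\theta$ small.

Now consider the bulk model with $d\ge4$. We claim that for fixed $\eta$, uniformly over triples in $Q$ which are not close,
\begin{equation}\label{eq:far}
\sum_yf_Q(y)|U_4(y,i,j,k)|=o(\rho(r)^{-3})\qquad(r\to\infty).
\end{equation}
Granting this, Lemma \ref{lem:LY}, \eqref{eq:f}, \eqref{eq:triple} and \eqref{eq:close} give $\E_{\theta\nu}Y_Q\ge c_1\theta-\theta^3(C_\eps\eta^\eps+o(1))$. The second claim follows by choosing $\eta$ small and then $r$ large.

To prove \eqref{eq:far}, we first show that
\[
\sum_uG(u-i)G(u-j)G(u-k)\le C_\eta r^d\rho(r)^{-6}.
\]
For $u\in\widehat Q$, at least two of the three distances exceed $\eta r/2$, so \eqref{eq:scale} and \eqref{eq:box} give the bound. The sites at distance of order $2^qr$ from $Q$ contribute at most $C2^{q(d-6a)}r^d\rho(r)^{-6}$. This is summable over $q\ge0$, since $6a=3d-6>d$.

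By the tree bound and \eqref{eq:f}, the left side of \eqref{eq:far} is now at most
\[
C_\eta r^d\rho(r)^{-7}\le C_\eta r^{4-d}\rho(r)^{-3}.
\]
This proves \eqref{eq:far} for $d\ge5$. For $d=4$, (F4) gains a factor $o(1)$ for all $y$ at distance greater than $\sqrt r$ from $\{i,j,k\}$. For the other $y$, use $|U_4|\le2G(y-i)G(j-k)$ and \eqref{eq:box}. Their contribution is at most $C_\eta\rho(r)^{-3}\chi(\sqrt r)/\chi(r)$, and $\chi(\sqrt r)/\chi(r)\le Cr^{-1}\log r$ by \eqref{eq:rho}. \qed

\subsection{Proof of Lemma \ref{lem:planar}}
Call the squares $Q$ and $Q'$. Under $\P_0$, let $p_+$ and $p_+'$ be the probabilities that $Q$ and $Q'$, respectively, are entirely plus. Let $p_{++}$ be the probability that both are, and $p_{+-}$ the probability that $Q$ is entirely plus and $Q'$ entirely minus.

Since $I$ is monotone, sending both fields to infinity on their squares gives $e^{I(\mu,\mu')}\le p_{++}/(p_+p_+')$. The FKG inequality and spin flip symmetry give $p_{+-}\le p_+p_+'$. Hence
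\[
e^{I(\mu,\mu')}\le\frac{p_{++}}{p_{+-}}=\frac{1+q}{1-q},
\]
where $q$ is the correlation between the two vertices obtained by contracting $Q$ and $Q'$. By (F1), it suffices to bound $q$ when $D=\Z^2$. In the FK representation, $q$ is the probability that these two vertices are connected. A connection must cross two disjoint annuli of radii $2r$ and $u/3$, one around each square. By the domain Markov property and (F5), $q\le C(r/u)^{1/4}$. For $C_0$ large this is at most $1/2$, and the lemma follows. \qed

\end{document}
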